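\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\G}{\mathrm{G}} \newcommand{\M}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Out}{\mathrm{Out}} \newcommand{\Tr}{\mathrm{Tr}} \newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}} \newcommand{\PSiL}{\mathrm{P\Sigma L}} \newcommand{\Nor}{\mathbf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations via points and lines]{Factorizations of almost simple linear groups\\ via points and lines}
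\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the classification, due to Li, Wang and Xia, of the factorizations of almost simple linear groups with two nonsolvable factors. The main step compares the orbits of a factor on points with its orbits on lines. The proof also produces a factorization of $\SL_6(2).2$ that is absent from the original list.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite. When a group $G$ is the product of two subgroups $H$ and $K$, the equation $G=HK$ is a \emph{factorization} with \emph{factors} $H$ and $K$. If $G$ is \emph{almost simple}, so that $L\leqslant G\leqslant\Aut(L)$ for a nonabelian simple group $L$ (the \emph{socle}), one disregards factors containing $L$. We consider the following case of a problem of Wielandt.

\begin{problem}\label{Prb}
Determine the factorizations with two nonsolvable factors of the almost simple groups with socle $\PSL_n(q)$.
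\end{problem}

Liebeck, Praeger and Saxl~\cite{LPS1990} found the factorizations in which both factors are maximal, so the task is to pass from maximal factors to arbitrary ones. This was done by Li, Wang and Xia~\cite{Linear}. Write $H^{(\infty)}$ for the last term of the derived series of $H$. In~\cite{Linear} the possible triples $(L,H^{(\infty)},K^{(\infty)})$ are quoted from an early version of~\cite{LWX}, and are then treated by calculating intersections row by row and by \textsc{Magma}. Guralnick, Li, Wang and Xia~\cite{GLWX} have since dealt with all classical groups, descending recursively from the maximal factorizations.

The shortest route to the triples that we know is in~\cite[\S3.1]{LWX}, where it is written for near-exact factorizations. It uses~\cite{LPS1990} in dimensions $n$ and $n-1$, Hering's theorem on transitive linear groups, primitive prime divisors, the factorizations in prime dimension from~\cite{LX}, the classification of antiflag-transitive groups, and \textsc{Magma}.

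Of these inputs we keep Hering's theorem and a single application of~\cite{LPS1990}. Beyond them, the proof quotes only standard facts about individual groups. Following~\cite{Linear}, we say that $(H,K)$ \emph{tightly contains} $(X,Y)$ if $H\geqslant X$, $K\geqslant Y$, $H^{(\infty)}=X^{(\infty)}$ and $K^{(\infty)}=Y^{(\infty)}$.

\begin{theorem}\label{Main}
Let $L=\PSL_n(q)$ be simple, let $L\leqslant G\leqslant\Aut(L)$, and let $H,K\leqslant G$ be nonsolvable subgroups, neither containing $L$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $G=HK$.
\item $G/L=(HL/L)(KL/L)$, and $(H,K)$ or $(K,H)$ tightly contains $(X^\alpha,Y^\alpha)$ for some $\alpha\in\Aut(L)$ and some $(X,Y)$ in Table~$\ref{Tab}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(I)}]
\item Matrix groups in Table~\ref{Tab} are read modulo scalars, and the embeddings are specified in the lemmas of the last column. In each row $Z=XY=XL=YL$, and $X$ and $Y$ may be conjugated independently in $Z$. Only parameters for which $X$ and $Y$ are nonsolvable and do not contain $L$ are relevant.
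\item Rows~1--15 are those of~\cite[Theorem~1.2]{Linear}. Rows~14 and~15 include both versions constructed in~\cite[Lemmas~5.6 and~5.7]{Linear}.
\item Row~16 corrects that theorem. Its pair can tightly contain no pair from another row: only Row~8 has the same $X^{(\infty)}$ and $Y^{(\infty)}$, and $\G_2(2)'\times2$ does not contain $\G_2(2)$.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$}\label{Tab}
\footnotesize
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $Z$ & $X$ & $Y$ & Remarks & Lemma\\
\hline
1 & $\PSL_n(q)$ & $\SL_a(q^b)$, $\Sp_a(q^b)'$ & $q^{n-1}{:}\SL_{n-1}(q)$ & $n=ab$ & \ref{Vectors}\\
2 & $\PSL_n(q)$ & $\G_2(q^b)'$ & $q^{n-1}{:}\SL_{n-1}(q)$ & $n=6b$, $q$ even & \ref{Vectors}\\
\hline
3 & $\PSL_n(q)$ & $\Sp_n(q)'$ & $\SL_{n-1}(q)$ & & \ref{Pairs}\\
4 & $\SL_{2a}(2)$ & $\SL_a(4).2$, $\Sp_a(4).2$ & $\SL_{2a-1}(2)$ & $x=\psi$ & \ref{Quadratic}\\
5 & $\SL_{2a}(2).2$ & $\SL_a(4).2$, $\Sp_a(4).2$ & $\SL_{2a-1}(2).2$ & $x=\psi\gamma$ & \ref{Quadratic}\\
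6 & $\PSiL_{2a}(4)$ & $\SL_a(16).4$, $\Sp_a(16).4$ & $\SL_{2a-1}(4).2$ & $x=\psi$ & \ref{Quadratic}\\
7 & $\PSL_{2a}(4).2$ & $\SL_a(16).4$, $\Sp_a(16).4$ & $\SL_{2a-1}(4).2$ & $x=\psi\gamma$ & \ref{Quadratic}\\
8 & $\PSL_6(q)$ & $\G_2(q)$ & $\SL_5(q)$ & $q$ even & \ref{Pairs}\\
\hline
9 & $\PSL_2(9)$ & $\PSL_2(5)$ & $\A_5$ & & \ref{L29}\\
10 & $\PSL_3(4).2$ & $\PGL_2(7)$ & $\M_{10}$ & & \ref{L34}\\
11 & $\SL_4(2)$ & $\SL_3(2)$, $2^3{:}\SL_3(2)$ & $\A_7$ & & \ref{L42}\\
12 & $\PSL_4(3)$ & $\Sy_5$, $4\times\A_5$, $2^4{:}\A_5$ & $3^3{:}\SL_3(3)$ & & \ref{Vectors}, \ref{L43}\\
13 & $\PSL_6(3)$ & $\PSL_2(13)$ & $3^5{:}\SL_5(3)$ & & \ref{Vectors}\\
14 & $\SL_{12}(2).c$ & $\G_2(4).2$ & $\SL_{11}(2).c$ & $c=1,2$ & \ref{Quadratic}\\
15 & $\PSL_{12}(4).2$ & $\G_2(16).4$ & $\SL_{11}(4).2$ & $x=\psi,\psi\gamma$ & \ref{Quadratic}\\
16 & $\SL_6(2).2$ & $\G_2(2)'\times2$ & $\SL_5(2).2$ & & \ref{L62}\\
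\hline
\end{tabular}
\end{table}

The proof rests on two observations. First, the permutation characters on lines and on points differ by one irreducible character. Since one factor has more orbits on lines than on points, the other must have equally many, or nearly so. This identifies the second factor with no induction and no prime divisors (Lemma~\ref{Large}). Second, an antiflag has a type in an extension field, and the first factor permutes the types through the Galois group. This treats Rows~4--7, 14 and~15 at once, in both directions.

Comparing orbits on points and lines is a classical device; see~\cite{CL,Kantor1973}. The use of types elaborates the construction of antiflag-transitive groups in~\cite[\S6]{Kantor}. Section~\ref{SecColl}, which is not needed for Theorem~\ref{Main}, shows that a further count replaces~\cite{LPS1990} altogether when $G\leqslant\PGaL_n(q)$ and $n\geqslant3$.

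\section{Preliminaries}

As in~\cite{Linear}, subgroups $X,Y$ of $\Aut(L)$ form a \emph{factor pair} if $XY\supseteq L$. The first two lemmas are well known. Part~(c) below comes from~\cite{LPS1996}.

\begin{lemma}\label{Basic}
Let $L\leqslant G\leqslant\Aut(L)$ and $H,K\leqslant G$, and let $(X,Y)$ be a factor pair.
\begin{enumerate}[{\rm(a)}]
\item $(X^{g\alpha},Y^{h\alpha})$ is a factor pair for all $g,h\in L$ and $\alpha\in\Aut(L)$.
\item If $H\geqslant X$, $K\geqslant Y$ and $G/L=(HL/L)(KL/L)$, then $G=HK$.
\item If $G=HK$, then $G^*=HL\cap KL$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$ satisfy $G^*=H^*K^*=H^*L=K^*L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $gh^{-1}\in XY$ gives $X^gY^h=g^{-1}XYh\supseteq L$, and we apply $\alpha$. In (b), $G=HLK\subseteq HXYK=HK$. In (c), if $hk\in G^*$ with $h\in H$ and $k\in K$, then $h\in KL$ and $k\in HL$. Thus $G^*=H^*K^*$, and the other equalities follow from Dedekind's law.
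\end{proof}

Since $H^*\geqslant H\cap L\geqslant H^{(\infty)}$, and likewise for $K$, a pair tightly contained in $(H^*,K^*)$ is tightly contained in $(H,K)$. It is therefore enough to study the situation
\begin{equation}\label{Hyp}
G=HK=HL=KL,\quad\text{with $H$, $K$ nonsolvable and not containing $L$.}
\end{equation}

For a module $U$, let $U^H$ be the space of vectors fixed by $H$.

\begin{lemma}\label{Char}
For subgroups $H,K$ of a group $G$, the number of orbits of $K$ on the cosets of $H$ is $\sum_U\dim U^H\dim U^K$, where $U$ runs over the irreducible $\mathbb{C}G$-modules. In particular, if $G=HK$ is $2$-transitive on a set, then $H$ or $K$ is transitive on it.
\end{lemma}

\begin{proof}
The number is $\langle1_H^G,1_K^G\rangle$, so the formula is Frobenius reciprocity. If $G=HK$, the trivial module is the only one that contributes. Hence one factor fixes no nonzero vector in the nontrivial constituent of a $2$-transitive permutation module.
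\end{proof}

Let $V=\bbF_q^n$. \emph{Points}, \emph{lines} and \emph{hyperplanes} are subspaces of dimension $1$, $2$ and $n-1$. An \emph{antiflag} consists of a point and a hyperplane not containing it. We now state the two classification theorems that we use.

\begin{theorem}[{\cite[Theorem~A, Tables~1 and~3]{LPS1990}}]\label{LPS}
Let $G=AB$ be almost simple with socle $L=\PSL_n(q)$, where $(n,q)\neq(2,9),(4,2)$, and $A,B$ are nonsolvable maximal subgroups not containing $L$. Up to interchanging $A$ and $B$, either
\begin{enumerate}[{\rm(a)}]
\item $n$ is composite and $B$ fixes a point, a hyperplane or an antiflag, or
\item $L=\PSL_3(4)$, $A\cap L=\PSL_2(7)$ and $B\cap L=\A_6$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hering~\cite{Hering}; see {\cite[Appendix~1]{Liebeck}} and {\cite[Theorem~3.1]{GGP}}]\label{Hering}
Let $n\geqslant3$, and let $X\leqslant\PGaL_n(q)$ be nonsolvable and transitive on points. Then $X^{(\infty)}$ is the image of one of the following groups $S\leqslant\SL(V)$:
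\begin{enumerate}[{\rm(a)}]
\item $\SL_a(q^b)$ with $a\geqslant2$, $\Sp_a(q^b)'$ with $a\geqslant4$ even, or $\G_2(q^b)'$ with $a=6$ and $q$ even, acting naturally on $V=\bbF_{q^b}^a$, where $n=ab$;
\item $\A_7<\SL_4(2)$, $2^{1+4}.\A_5<\Sp_4(3)$ or $\SL_2(13)<\Sp_6(3)$, and here $|X:X^{(\infty)}|\leqslant2$;
\item $\SL_2(5)<\SL_2(9)<\SL_4(3)$.
\end{enumerate}
The groups in {\rm(a)} and {\rm(b)} are transitive on nonzero vectors.
\end{theorem}

Put $b=1$ in case (b) and $a=b=2$ in case (c). In all cases the centralizer of $S$ in $\mathrm{End}(V)$ is the field $F=\bbF_{q^b}$.

Information on small groups is taken from~\cite{Atlas}. We also need two standard facts.
\begin{enumerate}[(F1)]
\item For $r$ even, $\G_2(r)$ is maximal in $\Sp_6(r)$, and the stabilizer in $\G_2(r)$ of a hyperbolic pair of vectors is $\SL_2(r)$; see~\cite[\S4.3]{Wilson}.
\item If $m\geqslant3$ and $(m,q)\neq(3,2)$, then $\mathrm{H}^1(\SL_m(q),\bbF_q^m)=0$; see~\cite{Bell}. Thus the complements to $q^m$ in $q^m{:}\SL_m(q)$ are all conjugate.
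\end{enumerate}

\section{Notation}

Let $q=p^f$ with $p$ prime, and let $L=\PSL(V)$. Except in Lemmas~\ref{L29} and~\ref{L34}, and unless stated otherwise, $n\geqslant4$. A subgroup of $\SL(V)$ and its image in $L$ are denoted by the same letter. For $X\leqslant\Aut(L)$ put $X_0=X\cap\PGaL(V)$, so that $|X:X_0|\leqslant2$. The elements of $X\setminus X_0$ are \emph{correlations}. They interchange points and hyperplanes, and they permute the antiflags.

Fix an antiflag $\{z,W\}$. Let $T\cong\SL_{n-1}(q)$ be the subgroup of $\SL(V)$ fixing $W$ and each vector of $z$. Let $Q$ and $R$ be the groups of transvections with centre $z$ and with axis $W$, respectively. Then $\langle Q,R\rangle=L$. The groups $QT$ and $RT$ have shape $q^{n-1}{:}\SL_{n-1}(q)$ and are conjugate under a correlation. The normalizers of $QT$, $RT$ and $T$ in $\Aut(L)$ are the stabilizers of $z$, $W$ and $\{z,W\}$.

For $S$ as in Theorem~\ref{Hering}(a) or (c), write $V=F^a$, let $\Tr\colon F\to\bbF_q$ be the trace, and put
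\[
N=\Nor_{\Aut(L)}(S),\qquad\Lambda=\{\lambda\in F\mid\Tr(\lambda)=1\}.
\]
Let $\beta$ be the dot product on $F^a$ if $S=\SL_a(F)$, and an $S$-invariant nondegenerate alternating $F$-form otherwise. The polarity $\gamma$ defined by $\Tr\circ\beta$ normalizes $S$ in the first case and centralizes it in the second. Thus $N=N_0\langle\gamma\rangle$. The group $N_0$ normalizes $F$, so it is induced by $F$-semilinear maps.

Every $\bbF_q$-linear functional on $V$ is $\Tr\circ\varphi$ for a unique $F$-linear functional $\varphi$. Hence an antiflag can be written as
\[
\{\bbF_qv,\ \ker(\Tr\circ\varphi)\}\quad\text{with }\varphi(v)\in\Lambda,
\]
and $(v,\varphi)$ is unique up to replacement by $(\mu v,\mu^{-1}\varphi)$ with $\mu\in\bbF_q^\times$. We call $\varphi(v)$ the \emph{type} of the antiflag. Every element of $\Lambda$ occurs as a type.

\section{Infinite families of $(X,Y)$ in Table~\ref{Tab}}

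The first lemma gives Rows~1, 2 and~13, and the entry $2^4{:}\A_5$ of Row~12.

\begin{lemma}\label{Vectors}
If $S$ is as in Theorem~$\ref{Hering}${\rm(a)} or {\rm(b)}, then $L=S(QT)$.
\end{lemma}

\begin{proof}
The group $S$ is transitive on nonzero vectors, and $QT$ is the stabilizer of one of them in $\SL(V)$.
\end{proof}

The case $b=1$ of the next lemma gives Rows~3 and~8.

\begin{lemma}\label{Pairs}
Let $X$ be $\SL_a(F)$ with $a\geqslant2$, $\Sp_a(F)'$ with $a\geqslant4$, or $\G_2(F)$ with $p=2$. For each $\lambda\in F^\times$, the group $X$ is transitive on the pairs $(v,\varphi)$ with $\varphi(v)=\lambda$. In particular, $L=XT$ if $b=1$.
\end{lemma}

\begin{proof}
By scaling $\varphi$ we may take $\lambda=1$. The claim is clear for $\SL_a(F)$. In the other cases write $\varphi=\beta(\cdot,w)$, so that $(v,w)$ is a hyperbolic pair. Witt's theorem settles $\Sp_a(F)$. It also settles $\Sp_4(2)'$, since $(v,w)$ is fixed by a transvection, which lies outside $\Sp_4(2)'$. By (F1), a $\G_2(F)$-orbit has length $|F|^5(|F|^6-1)$, which is the number of hyperbolic pairs. Finally, if $b=1$ then $T$ is the stabilizer in $\SL(V)$ of such a pair $(v,\varphi)$.
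\end{proof}

\begin{lemma}\label{Types}
Let $S$ be as in Theorem~$\ref{Hering}${\rm(a)} or {\rm(c)}. An element of $N_0$ with associated automorphism $\tau\in\Aut(F)$ maps antiflags of type $\lambda$ to antiflags of type $\lambda^\tau$, and $\gamma$ preserves types. If $N$ is transitive on antiflags, then either $b=1$, or $b=2$ and $q\in\{2,4\}$.
\end{lemma}

\begin{proof}
A $\tau$-semilinear map $g$ sends $(v,\varphi)$ to $(v^g,\varphi')$, where $\varphi'(u^g)=\varphi(u)^\tau$. The polarity sends $(v,\beta(\cdot,w))$ to $(w,\beta(v,\cdot))$. This proves the first assertion.

If $N$ is transitive on antiflags, then $\Aut(F)$ is transitive on $\Lambda$, so $q^{b-1}\leqslant bf$. For $b\geqslant2$ we have $q^{b-1}\geqslant2^{f(b-1)}\geqslant2f(b-1)\geqslant bf$. Equality throughout forces $p=b=2$ and $f\leqslant2$.
\end{proof}

Now let $b=2$ and $q\in\{2,4\}$. Choose coordinates on $F^a$ in which $S$ and $\beta$ are defined over $\bbF_2$, and let $\psi$ square each coordinate. Then $\psi\in N_0$ has order $2f=q$ and commutes with $\gamma$. For $x\in\{\psi,\psi\gamma\}$ define $X$, $Y$ and $Z$ by
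\begin{equation}\label{XY}
X=S\langle x\rangle,\qquad Z=L\langle x\rangle,\qquad Y/T\in\mathrm{Syl}_2(\Nor_Z(T)/T).
\end{equation}
As $x^2$ is a linear $2$-element, $|Z:L|\leqslant2$, and $Z=L$ just when $q=2$ and $x=\psi$. The index $|\Nor_L(T):T|$ divides $q-1$ and so is odd. Hence $Y\cap L=T$ and $YL=Z$. These are the pairs in Rows~4--7, 14 and~15.

\begin{lemma}\label{Quadratic}
The groups in~\eqref{XY} satisfy $Z=XY$. Conversely, suppose that~\eqref{Hyp} holds with $H^{(\infty)}=S$ and $K^{(\infty)}=T$, where $b=2$ and $q\in\{2,4\}$. Then some $N$-conjugate of $(H,K)$ tightly contains $(X,Y^g)$, with $X,Y$ as in~\eqref{XY} and $g\in L$.
\end{lemma}

\begin{proof}
The cyclic $2$-group $\Aut(F)$ has order $q=|\Lambda|$. Its involution fixes only the elements of $\bbF_q$, which have trace $0$. So $\Aut(F)$ is regular on $\Lambda$, and $X$ is transitive on antiflags by Lemmas~\ref{Pairs} and~\ref{Types}. Moreover, $S$ is transitive on the pairs $(v,\varphi)$ representing $\{z,W\}$, whence $\Nor_L(T)\subseteq ST$. Therefore
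\[
Z=X\Nor_Z(T)=X\Nor_L(T)Y=XY.
\]

For the converse, note that the normalizer of $S$ in $\GL_a(F)$ is $\GL_a(F)$ or $F^\times\times S$, and so contains $S$ with odd index. Thus $\langle\psi\rangle\times\langle\gamma\rangle$ maps onto a Sylow $2$-subgroup of $N/S$. Since $K$ fixes an antiflag, $H$ is transitive on antiflags. It therefore contains a $2$-element acting on $\Lambda$ as $\psi$ does. By Sylow's theorem, and because $\Aut(F)$ is abelian, an $N$-conjugate of this element lies in $S\psi$ or $S\psi\gamma$.

After conjugating $(G,H,K)$ we thus have $H\geqslant X$ and $K^{(\infty)}=T^g$ for some $g\in L$. As $Z\leqslant G=KL$, the group $K\cap Z$ covers $Z/L$, and so has odd index in $\Nor_Z(T^g)$. Hence it contains an $L$-conjugate of $Y$ that contains $T^g$.
\end{proof}

\section{Sporadic cases of $(X,Y)$ in Table~\ref{Tab}}

\begin{lemma}\label{L29}
Let $L=\PSL_2(9)\cong\A_6$. Two nonconjugate subgroups $\A_5$ of $L$ form a factor pair. If~\eqref{Hyp} holds, then $(H^{(\infty)},K^{(\infty)})$ is such a pair.
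\end{lemma}

\begin{proof}
The proper nonsolvable subgroups of $\A_6$ form two classes of groups $\A_5$: the stabilizers of letters and the transitive groups $\PSL_2(5)$. This gives the first assertion. If $H^{(\infty)}=(K^{(\infty)})^g$ with $g\in L$, then $L\subseteq HK^g$ normalizes $H^{(\infty)}$, which is impossible.
\end{proof}

For $L=\PSL_3(4)$ we have $\Out(L)=2\times\Sy_3$. By~\cite{Atlas}, $L$ has three classes of subgroups $\PSL_2(7)$ and three classes of subgroups $\A_6$. Their permutation characters are
\[
1+20+35_i+64\quad\text{and}\quad1+20+35_j\qquad(1\leqslant i,j\leqslant3),
\]
respectively, and $\Out(L)$ induces $\Sy_3$ on the three labels. Let $Z/L$ be the centre of $\Out(L)$. The normalizers of these subgroups in $Z$ are $X=\PGL_2(7)$ and $Y=\M_{10}$.

\begin{lemma}\label{L34}
If $i\neq j$, then $Z=XY$. If~\eqref{Hyp} holds, with $H\leqslant A$ and $K\leqslant B$ as in Theorem~$\ref{LPS}${\rm(b)}, then $(H,K)$ is such a pair $(X,Y)$.
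\end{lemma}

\begin{proof}
By Lemma~\ref{Char}, $\PSL_2(7)$ has two orbits on the $56$ cosets of $\A_6$ if $i\neq j$, and three if $i=j$.

Let $i\neq j$, and suppose that $X$ preserves both orbits. Then every stabilizer $X\cap Y^g$ has elements outside $L$. Such elements have order $2$, $6$ or $8$ in $X$, and order $4$ or $8$ in $Y^g$, so they all have order $8$. The proper overgroups of a cyclic group of order $8$ in $X$ are $\mathrm{D}_{16}$ and $X$, and both have involutions outside $L$. Hence $|X\cap Y^g|=8$, and both orbits have length $42$, a contradiction. So $Z=XY$.

Conversely, $A/(A\cap L)\cong G/L$ permutes the orbits of $A\cap L$ transitively. It fixes the labels $i$ and $j$, so it is a $2$-group. Thus there are two orbits, $i\neq j$, and $G=Z$. Finally, $\PGL_2(7)$ and $\M_{10}$ have no proper nonsolvable subgroups outside their socles, so $H=A$ and $K=B$.
\end{proof}

\begin{lemma}\label{L42}
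Let $L=\SL_4(2)\cong\A_8$. Then $L=T\A_7=(QT)\A_7$. If~\eqref{Hyp} holds, then $H^{(\infty)}$ or $K^{(\infty)}$ is conjugate in $\Aut(L)=\Sy_8$ to $T$ or $QT$.
\end{lemma}

\begin{proof}
A nonsolvable transitive subgroup of $\Sy_8$ is primitive. If it does not contain $\A_8$, it is therefore conjugate to $\PSL_2(7)$, $\PGL_2(7)$ or $\AGL_3(2)$. An intransitive subgroup $\SL_3(2)$ is self-normalizing in $\Sy_8$, whereas $T$ is normalized by a correlation. So $T$ and $QT$ are transitive on the eight letters, and they are $\PSL_2(7)$ and $\AGL_3(2)$. This gives the factorizations. The last assertion follows since $H$ or $K$ is transitive by Lemma~\ref{Char}.
\end{proof}

\begin{lemma}\label{L43}
Let $L=\PSL_4(3)$, and let $S$ be as in Theorem~$\ref{Hering}${\rm(c)}. The minimal point-transitive groups $X$ with $S\leqslant X\leqslant N_0$ are one group $4\times\A_5$ and two groups $\Sy_5$. Each satisfies $L=X(QT)$.
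\end{lemma}

\begin{proof}
The normalizer of $\A_5$ in $\PGaL_2(9)$ is a subgroup $\Sy_5$ of $\PSiL_2(9)\cong\Sy_6$. Hence $N_0=C{:}\Sy_5$, where $C=F^\times/\{\pm1\}$ is cyclic of order $4$ and is inverted by the odd elements of $\Sy_5$. Thus $N_0/S\cong\mathrm{D}_8$. The scalars of $F$ and the Frobenius map on $F^2$ have determinant $1$ over $\bbF_3$, so $N_0\leqslant L$.

The group $\SL_2(5)$ is transitive on the ten $1$-dimensional $F$-subspaces. The stabilizer of one of them has order $12$ and induces on it a group of scalars of order $4$. So $S$ has two orbits on the $40$ points, and a generator of $C$ interchanges them. The kernel of $\mathrm{D}_8$ on these two orbits is therefore a four-group. The minimal subgroups not contained in this kernel are the image of $C$ and two subgroups of order $2$. Their preimages are $4\times\A_5$ and two groups $\Sy_5$. Lastly, $QT$ is the full stabilizer of $z$ in $L$, because $-1\in\SL_4(3)$.
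\end{proof}

The next lemma gives Row~16, with $X=S\times\langle\gamma\rangle$ and $Y=\Nor_{\Aut(L)}(T)$.

\begin{lemma}\label{L62}
Let $L=\SL_6(2)$ and $S=\G_2(2)'$. A group between $S$ and $N$ is transitive on antiflags if and only if it contains $\G_2(2)$ or $S\times\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
Here $N=\G_2(2)\times\langle\gamma\rangle$. Antiflags correspond to hyperbolic pairs $(v,w)$, and $\gamma$ sends $(v,w)$ to $(w,v)$. We claim that no $g\in S$ interchanges $v$ and $w$.

By (F1), the stabilizer of $(v,w)$ in $\G_2(2)$ is $\Sy_3$, so that of $\{v,w\}$ is $\Sy_3\times2$. Replacing $g$ by $g^3$, we may therefore assume that $g$ is an involution. The group $S\cong\PSU_3(3)$ has one class of involutions and has elements of order $8$, so $g=h^4$ with $h\in S$ unipotent. The map $\eta=h+h^{-1}=h^{-1}(h+1)^2$ is self-adjoint, and $\eta^3=0$ as $\dim V=6$. Hence $g+1=h^2\eta^2=(1+h\eta)\eta^2=\eta^2$, and
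\[
\beta(v,vg)=\beta(v,v\eta^2)=\beta(v\eta,v\eta)=0.
\]
Thus $vg\neq w$, as claimed.

By the claim and Lemma~\ref{Pairs}, $S$ has exactly two orbits on antiflags. They are interchanged by the cosets $S\gamma$ and $\G_2(2)\setminus S$, and so are preserved by the third nontrivial coset of $S$ in $N$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Let $L\leqslant\Gamma\leqslant\PGaL(V)$, and let $\pi_1$ and $\pi_2$ be the permutation characters of $\Gamma$ on points and on lines. The character on hyperplanes is also $\pi_1$. Counting orbits on ordered pairs of subspaces gives, for $n\geqslant4$,
\[
\langle\pi_1,\pi_1\rangle=\langle\pi_1,\pi_2\rangle=2,\qquad\langle\pi_2,\pi_2\rangle=3.
\]
Hence $\pi_2-\pi_1$ is afforded by a $\PGaL(V)$-module $M$ that is irreducible and nontrivial for every such $\Gamma$. For $X\leqslant\PGaL(V)$ put
\[
\delta(X)=\dim M^X=\#\{\text{$X$-orbits on lines}\}-\#\{\text{$X$-orbits on points}\}.
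\]
Under~\eqref{Hyp}, the cosets of $H$ in $G$ may be identified with those of $H_0$ in $G_0$, and $K_0$ has at most $|K:K_0|$ orbits on them. So Lemma~\ref{Char} yields the key inequality
\begin{equation}\label{Key}
1+\delta(H_0)\,\delta(K_0)\leqslant|K:K_0|\leqslant2.
\end{equation}

The next lemma is a case of known results~\cite{Kantor1973,Kantor}. We read it off from Hering's theorem.

\begin{lemma}\label{Lines}
Let $n\geqslant3$ and $(n,q)\neq(4,2)$. A nonsolvable line-transitive subgroup $X$ of $\PGaL_n(q)$ contains $\PSL_n(q)$.
\end{lemma}

\begin{proof}
As $\pi_2$ contains $\pi_1$, the group $X$ is transitive on points. Let $S$ be as in Theorem~\ref{Hering}. If $b>1$, then $X$ preserves the set of lines lying in a $1$-dimensional $F$-subspace. If $b=1$ and $S\neq\SL_n(q)$, then $S$ preserves a nondegenerate alternating form, unique up to scalars, and $X$ preserves the set of totally isotropic lines. Both sets are nonempty and proper, so $S=\SL_n(q)$.
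\end{proof}

\begin{lemma}\label{Small}
If~\eqref{Hyp} holds and $K$ fixes a point, a hyperplane or an antiflag, then $H_0$ is transitive on points.
\end{lemma}

\begin{proof}
If $K=K_0$, then $H=H_0$ is transitive on points or on hyperplanes, and hence on both. Otherwise $K$ fixes an antiflag, and $H_0$ has at most two orbits on antiflags. Suppose that $H_0$ is intransitive on points. Then it has proper orbits $\Delta$ on points and $\Delta'$ on hyperplanes. On antiflags $\{y,U\}$ consider the $H_0$-invariant functions $1$, $1_\Delta(y)$ and $1_{\Delta'}(U)$. They are linearly independent, because any two points lie outside a common hyperplane. So $H_0$ has at least three orbits on antiflags, a contradiction.
\end{proof}

\begin{lemma}\label{Large}
In the situation of Lemma~$\ref{Small}$, let $n$ be composite and $(n,q)\neq(4,2)$. Then $K^{(\infty)}$ is conjugate in $\Aut(L)$ to $QT$ or $T$.
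\end{lemma}

\begin{proof}
After conjugation, either $K=K_0$ fixes $W$, or $K\neq K_0$ fixes $\{z,W\}$. By Lemmas~\ref{Small} and~\ref{Lines} we have $\delta(H_0)\geqslant1$. So~\eqref{Key} gives $\delta(K_0)\leqslant|K:K_0|-1$.

Let $K_0$ have $k$ orbits on the points of $W$ and $l$ orbits on the lines of $W$. The group $R$ fixes $W$ pointwise and is transitive on the points outside $W$. Hence $K_0R$ has $k+1$ orbits on points and $k+l$ orbits on lines, so that
\[
\delta(K_0R)=l-1.
\]
Suppose that $l>1$. Then $\delta(K_0)=1$ and $K\neq K_0$, so $K_0$ also fixes $z$. The $Q$-orbit of a subspace not containing $z$ is determined by its image in $V/z\cong W$. So the same count gives $\delta(K_0Q)=l-1$. Consequently the $1$-dimensional space $M^{K_0}$ is fixed by $\langle Q,R\rangle=L$, contradicting $M^L=0$. Thus $l=1$.

The kernel of $K_0$ on the points of $W$ is solvable, and $\dim W\neq4$ as $n$ is composite. By Lemma~\ref{Lines}, the group induced by $K_0$ on $W$ contains $\PSL(W)$. Since $K^{(\infty)}\leqslant RT$ and $T$ is quasisimple, we get $K^{(\infty)}R=RT$. Now $T$ is transitive on $R\setminus\{1\}$. Hence $K^{(\infty)}$ either equals $RT$ or is a complement to $R$, and in the latter case it is conjugate to $T$ by (F2).
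\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Main}$]
Sections~4 and~5 show that every pair in Table~\ref{Tab} is a factor pair. So (b) implies (a) by Lemma~\ref{Basic}.

For the converse we may assume~\eqref{Hyp}. We are free to interchange $H$ and $K$, and to conjugate $(G,H,K)$ in $\Aut(L)$. Maximal subgroups $A\geqslant H$ and $B\geqslant K$ of $G$ do not contain $L$, since $HL=KL=G$. If $L=\PSL_2(9)$, or if Theorem~\ref{LPS}(b) holds, then Lemmas~\ref{L29} and~\ref{L34} give Row~9 or~10.

Otherwise $n\geqslant4$, and we may take $K^{(\infty)}=QT$ or $T$. This follows from Lemma~\ref{L42} if $(n,q)=(4,2)$, and from Theorem~\ref{LPS} and Lemma~\ref{Large} if not. By Lemma~\ref{Small}, the group $S=H^{(\infty)}\neq L$ is listed in Theorem~\ref{Hering}. If $S=\A_7$ we have Row~11, so assume $S\neq\A_7$.

Suppose that $K^{(\infty)}=QT$. In cases (a) and (b) of Theorem~\ref{Hering}, the pair $(S,QT)$ is itself in Row~1, 2, 12 or~13. In case (c), Lemma~\ref{L43} gives Row~12.

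Suppose that $K^{(\infty)}=T$. Then $H$ is transitive on antiflags, so $q^{n-1}$ divides $|H|$. This excludes case (b), in which $q=3$ and $9$ does not divide $|H|$. By Lemma~\ref{Types}, either $b=2$ and $q\in\{2,4\}$, or $b=1$. In the first case Lemma~\ref{Quadratic} gives one of Rows~4--7, 14 and~15. In the second, $S$ is $\Sp_n(q)'$ or $\G_2(q)'$. Then $(S,T)$ is in Row~3 or~8 unless $S=\G_2(2)'$, for which Lemma~\ref{L62} applies. If $H\geqslant\G_2(2)$ we have Row~8. If $H\geqslant S\times\langle\gamma\rangle$, then $KL=G=\Aut(L)$ forces $K=\Nor_G(T)$, and we have Row~16.
\end{proof}

\section{Groups of collineations}\label{SecColl}

This section is a supplement to the proof. We show that Theorem~\ref{LPS} can be avoided when $G\leqslant\PGaL_n(q)$ and $n\geqslant3$. We do not know how to avoid it when $G$ contains correlations.

The next lemma is a weak form of a conjecture of Cameron and Liebler~\cite{CL}, which Bamberg and Penttila~\cite{BP} proved using the classification of finite simple groups. Our argument uses only counting and the following combinatorial theorem of Tallini Scafati~\cite{TS}. \emph{Let $n\geqslant4$, and let $\Delta$ be a set of points such that $|\ell\cap\Delta|$ takes exactly two values as $\ell$ runs over the lines. Then either $\Delta$ or its complement is a point or a hyperplane, or $q$ is an odd square and the two values are $(q+1)/2$ and $(q+1)/2\pm\sqrt q$.}

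\begin{lemma}\label{CL}
Let $X\leqslant\PGaL(V)$ be intransitive on points, with $\delta(X)=0$ and $|X\cap L|$ divisible by $p$. Then $X$ fixes a point or a hyperplane.
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_t$ be the orbits on points. Put $k_i=|\Delta_i|$ and $n_i(\ell)=|\ell\cap\Delta_i|$, and let $r$ be the number of lines through a point. The map sending a function on points to its sums over lines is injective, so no $n_i$ is constant. We identify $M$ with the orthogonal complement of the image of this map.

The $(\ell,\ell')$-entry of the orthogonal projection onto $M$ depends only on $d=\dim(\ell+\ell')$. Call it $e_d$. Then $e_2>0$ and $e_2+(r-1)e_3=0$. As $\delta(X)=0$, the projection kills every $X$-invariant function on lines, and each such function is a linear combination of the $n_i$. For distinct $i,j,h$ we therefore have
\[
\sum_{\ell,\ell'}e_{\dim(\ell+\ell')}\Bigl((n_in_j)(\ell)\,(n_in_h)(\ell')-(n_i^2-n_i)(\ell)\,(n_jn_h)(\ell')\Bigr)=0.
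\]
The first product contributes $e_{\dim\langle x,x',y,y'\rangle}$ for each $x,x'\in\Delta_i$, $y\in\Delta_j$ and $y'\in\Delta_h$. The second contributes the same terms with $x\neq x'$. If $C$ is the number of collinear triples in $\Delta_i\times\Delta_j\times\Delta_h$, it follows that $Ce_2+(k_ik_jk_h-C)e_3=0$. Thus $C=k_ik_jk_h/r$.

For $i\neq j$ write $n_in_j=\sum_sc_sn_s$. Sum this over all lines, and then over the lines through a point of $\Delta_h$, where $h\neq i,j$. We obtain
\[
k_ik_j=r\sum_sc_sk_s,\qquad k_ik_j/r=C/k_h=\sum_sc_sk_s+(r-1)c_h.
\]
Hence $c_h=0$. Putting $m_i=k_i/r$, we conclude that there are constants $a_{ij}$ with
\begin{equation}\label{Rel}
n_in_j=a_{ij}n_i+a_{ji}n_j,\qquad m_im_j=a_{ij}m_i+a_{ji}m_j\qquad(i\neq j).
\end{equation}

We now find an $X$-invariant set $\Delta$ with two intersection numbers. Suppose first that some line misses some $\Delta_j$. Let $\Delta$ be the union of the $\Delta_i$ with $i\neq j$ and $a_{ij}=0$. By~\eqref{Rel}, the lines missing $\Delta_j$ lie in $\Delta$, and all other lines meet $\Delta$ in a constant number of points.

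Suppose instead that all $n_i$ are everywhere positive. Then no $a_{ij}$ is zero, as $n_i$ is not constant, and~\eqref{Rel} gives
\[
a_{ij}(1/n_j-1/m_j)+a_{ji}(1/n_i-1/m_i)=0.
\]
So $n_i-m_i$ and $n_j-m_j$ vanish on the same lines, and their product has constant sign on the others. The sum of this product over all lines is $k_ik_j(\nu/r^2-1)$, where $\nu=r(qr+1)/(q+1)<r^2$ is the number of lines. Thus $n_i-m_i$ and $n_j-m_j$ have opposite signs whenever $i\neq j$, which forces $t=2$. There are then two orbits on lines, and we take $\Delta=\Delta_1$.

An element of order $p$ in $X\cap L$ acts on some line $\ell$ with exactly one fixed point. So $|\ell\cap\Delta|\equiv0$ or $1\pmod p$. This rules out the second alternative in Tallini Scafati's theorem, and the lemma follows.
\end{proof}

Now let~\eqref{Hyp} hold with $G\leqslant\PGaL_n(q)$, $n\geqslant3$ and $(n,q)\neq(4,2)$. By Lemma~\ref{Char} one factor, say $H$, is transitive on points. By Theorem~\ref{Hering}, $n$ is composite, and $H$ preserves either an alternating form up to scalars and field automorphisms, or an $F$-structure with $b>1$. The $p$-part of $|G:H|$ is accordingly at least $q^{n(n-2)/4}$ or $q^{n(n-a)/2}/b$. Both exceed $f$, so $p$ divides $|K\cap L|$.

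Lemma~\ref{Lines} and~\eqref{Key} give $\delta(K)=0$. By Lemma~\ref{Lines} again, $K$ is then intransitive on points. So $K$ fixes a point or a hyperplane by Lemma~\ref{CL}, which is all that Section~6 takes from Theorem~\ref{LPS} for such $G$.

\end{document}
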